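\documentclass[11pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\PS}[1]{\textup{(PS)}$_{#1}$}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divg}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\title{\bf A short existence proof for $(N,q)$-Laplacian problems with critical exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Yang and Perera on nontrivial solutions of an $(N,q)$-Laplacian problem with a critical Trudinger-Moser nonlinearity, and extend them from $N/2 < q < N$ to $1 < q < N$. The Palais-Smale condition follows from testing the equation with a single truncation. A minimax level is then obtained from the Poincar\'e inequality on cubes and the Borsuk-Ulam theorem. The proof uses no index theory, no higher eigenvalues of the $q$-Laplacian, and no regularity theory.
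\end{abstract}

\section{Introduction and main results}

Equations driven by the sum $\Delta_p + \Delta_q$, where $\Delta_p\, u = \divg\, (|\nabla u|^{p-2}\, \nabla u)$, arise in reaction-diffusion models and in field theory (see, e.g., \cite{BDFP,CI}). For $1 < q < p < N$, Dirichlet problems for this operator with the critical Sobolev exponent were treated by Li and Zhang \cite{LZ}, Yin and Yang \cite{YY}, and Candito et al.\ \cite{CMP}.

Here we are concerned with the limiting case $p = N \ge 2$. Let $\Omega \subset \R^N$ be a bounded domain, let $W = W^{1,N}_0(\Omega)$ with the norm $\norm{u} = \norm[N]{\nabla u}$, and let $N' = N/(N-1)$. The inequality of Trudinger \cite{Tr} and Moser \cite{Mo} states that
\begin{equation} \label{TM}
\sup_{u \in W,\; \norm{u} \le 1}\, \int_\Omega e^{\, \alpha_N |u|^{N'}} dx < \infty,
\end{equation}
where $\alpha_N = N \omega_{N-1}^{1/(N-1)}$ and $\omega_{N-1}$ is the measure of $S^{N-1}$. Yang and Perera \cite{YP} studied the problem
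\begin{equation} \label{P}
\left\{\begin{aligned}
- \Delta_N\, u - \Delta_q\, u & = \mu\, |u|^{q-2}\, u + \lambda\, |u|^{N-2}\, u\, e^{\, |u|^{N'}} && \text{in } \Omega\\[5pt]
u & = 0 && \text{on } \partial \Omega,
\end{aligned}\right.
\end{equation}
whose growth is critical for \eqref{TM}. They showed that if $N/2 < q < N$ and $\mu \in \R$, then it has a nontrivial solution for all large $\lambda$. Our purpose is to prove this in a simpler way. Throughout the paper we assume only that $1 < q < N$, $\mu \in \R$, and $\lambda > 0$.

Set
\[
f(t) = |t|^{N-2}\, t\, e^{\, |t|^{N'}}, \qquad F(t) = \int_0^t f(s)\, ds, \qquad G(t) = \frac{\mu}{q}\, |t|^q + \lambda F(t), \qquad g = G'.
\]
A solution of \eqref{P} means a critical point of
\[
\Phi(u) = J(u) - \int_\Omega G(u)\, dx, \quad \text{where} \quad J(u) = \frac{1}{N} \norm{u}^N + \frac{1}{q} \norm[q]{\nabla u}^q.
\]
This functional is even, and it is a standard consequence of \eqref{TM} that it is of class $C^1$ on $W$. A \PS{c} sequence is a sequence $(u_j)$ with $\Phi(u_j) \to c$ and $\Phi'(u_j) \to 0$, and the \PS{c} condition holds if each such sequence has a strongly convergent subsequence. All the compactness we need is contained in the next proposition.

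\begin{proposition} \label{prop:PS}
Let $\mu \in \R$ and $b < \alpha_N^{N-1}/N$. There is a $\lambda_0 > 0$ such that $\Phi$ satisfies the \PS{c} condition whenever $\lambda \ge \lambda_0$ and $c \le b$.
\end{proposition}

The corresponding result in \cite[Proposition 1.1]{YP} is stated for every $\lambda > 0$, but gives only weak convergence. That approach requires a convergence lemma of de Figueiredo et al.\ \cite{FMR} and a passage to the limit in the nonlinear gradient terms along a weakly convergent sequence. We avoid both steps by testing with the truncation of $u_j$ at height $N$. This shows at once that the part of $u_j$ above that height has norm below the Trudinger-Moser threshold.

Denote by
\begin{equation} \label{mu1}
\mu_1 = \inf_{u \in W^{1,q}_0(\Omega) \setminus \set{0}}\, \frac{\norm[q]{\nabla u}^q}{\norm[q]{u}^q}
\end{equation}
the first Dirichlet eigenvalue of $- \Delta_q$. For $N/2 < q < N$, the following two theorems are \cite[Theorems 1.2 and 1.3]{YP}.

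\begin{theorem} \label{thm:pos}
Let $1 < q < N$ and $\mu < \mu_1$. There is a $\lambda^\ast(\mu) > 0$ such that, for every $\lambda \ge \lambda^\ast(\mu)$, problem \eqref{P} has a solution $u \ge 0$ with $\Phi(u) > 0$, and in particular $u \ne 0$.
\end{theorem}

\begin{theorem} \label{thm:main}
Let $1 < q < N$ and $\mu \in \R$. There is a $\lambda^\ast(\mu) > 0$ such that, for every $\lambda \ge \lambda^\ast(\mu)$, problem \eqref{P} has a solution $u$ with $\Phi(u) > 0$, and in particular $u \ne 0$.
\end{theorem}

The main case is $\mu \ge \mu_1$. The proof in \cite{YP} places $\mu$ between two consecutive eigenvalues of $- \Delta_q$ defined through the cohomological index of Fadell and Rabinowitz \cite{FR}, and proves a linking theorem for two sets of exactly matching index. To construct these sets in $W$, it uses a compact set of $C^1$ functions due to Degiovanni and Lancelotti \cite{DL} and a homotopy theorem of Palais \cite{Pa}. The cohomological index is also the tool in later work on exponential problems by Ho and Perera \cite{HP} and Perera \cite{Pe}. We are not aware of a simpler published proof for problem \eqref{P}.

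Since $\Phi$ is even, no exact matching is necessary. It suffices to have \emph{some} subspace of finite codimension $k$ on which $\Phi$ is positive near the origin, and we take the functions with mean zero on each cube of a fine grid. On a small ball in \emph{any} subspace of dimension $k + 1$, the required upper bounds hold once $\lambda$ is large. We can then apply the following form of the symmetric mountain pass theorem of Ambrosetti and Rabinowitz \cite{AR}.

\begin{theorem} \label{thm:abs}
Let $\Phi$ be an even $C^1$-functional on a Banach space $W$, let $P : W \to \R^k$ be linear and continuous, and let $E \subset W$ be a subspace of dimension $k + 1$. For $0 < r < R$, set
\begin{gather*}
D = \set{u \in E : \norm{u} \le R}, \qquad \partial D = \set{u \in E : \norm{u} = R},\\[5pt]
B = \set{u \in \ker P : \norm{u} = r}.
\end{gather*}
If $\max \Phi(\partial D) \le 0 < \inf \Phi(B)$, then $\Phi$ has a \PS{c} sequence for some $c$ with
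\[
\inf \Phi(B) \le c \le \max \Phi(D).
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:abs} is classical (see also \cite{Ra,Wi}), and we include its proof for completeness. Using it with a parameter that keeps the minimax levels below a compactness threshold is also a known strategy. See Silva and Xavier \cite{SX} for critical Sobolev growth, and de Freitas \cite{dF} and Ait-Mahiout et al.\ \cite{AAG} for exponential growth. Unlike the linking theorem of \cite{YP}, it applies only to even functionals.
\end{remark}

\section{Preliminaries}

This section contains the proofs of Proposition \ref{prop:PS} and Theorem \ref{thm:abs}. The letter $C$ stands for positive constants that may depend on $\lambda$ and $\mu$. Let
\[
T(t) = \max \set{-N, \min \set{t,N}}, \qquad H(t) = \frac{1}{N}\, f(t)\, T(t) - F(t).
\]

\begin{lemma} \label{lem:H}
We have $H \ge 0$ and $F \le (N-1)\, H + F(1)$ on $\R$. Moreover, for each $\eps > 0$ there is a $K > 0$, independent of $\lambda$, such that
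\begin{equation} \label{K}
|\mu|\, |t|^q \le \eps + K H(t) \quad \forall t \in \R.
\end{equation}
\end{lemma}

\begin{proof}
The function $H$ is even and continuous, and $H(0) = 0$. For $t > 0$ we have $t f'(t) = (N - 1 + N'\, t^{N'})\, f(t)$, so
\[
H'(t) = \frac{t^{N'} f(t)}{N-1} \quad \text{for } 0 < t < N, \qquad H'(t) = f'(t) - f(t) \ge \frac{f(t)}{N-1} \quad \text{for } t > N.
\]
Hence $H(t) > 0$ for $t \ne 0$, and integrating from $1$ to $|t|$ when $|t| > 1$ gives the bound on $F$. Since $F(t) \ge |t|^N/N$ and $q < N$, it follows that $|t|^q/H(t)$ is bounded on $\set{|t| \ge \delta}$ for each $\delta > 0$. Taking $\delta$ with $|\mu|\, \delta^q \le \eps$ gives \eqref{K}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:PS}]
Choose $\eps > 0$ with $b + \eps\, |\Omega| < \alpha_N^{N-1}/N$, take $K$ from \eqref{K}, and let $\lambda \ge \lambda_0 := K + 1$. If $u \in W$, then $T(u) \in W$, and $\nabla T(u)$ equals $\nabla u$ a.e.\ on $\set{|u| < N}$ and vanishes a.e.\ elsewhere. Since $q < N$, this gives
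\[
J(u) - \frac{1}{N}\, J'(u)\, T(u) \ge \frac{1}{N} \norm{u - T(u)}^N.
\]
On the other hand, for all $t \in \R$,
\[
\frac{1}{N}\, g(t)\, T(t) - G(t) = \lambda H(t) - \mu \left(\frac{|t|^q}{q} - \frac{|t|^{q-1}\, |T(t)|}{N}\right) \ge H(t) - \eps
\]
by \eqref{K}, because the expression in parentheses lies between $0$ and $|t|^q$. Therefore
\begin{equation} \label{key}
\frac{1}{N} \norm{u - T(u)}^N + \int_\Omega H(u)\, dx \le \Phi(u) - \frac{1}{N}\, \Phi'(u)\, T(u) + \eps\, |\Omega| \quad \forall u \in W.
\end{equation}

Let $(u_j)$ be a \PS{c} sequence with $c \le b$. We have $G \le C\, (1 + H)$ by Lemma \ref{lem:H}, and $\norm{T(u_j)} \le \norm{u_j}$, so \eqref{key} yields
\[
\frac{1}{N} \norm{u_j}^N \le \Phi(u_j) + \int_\Omega G(u_j)\, dx \le C\, (1 + \norm{u_j}).
\]
Thus $(u_j)$ is bounded and $\Phi'(u_j)\, T(u_j) \to 0$. Setting $v_j = u_j - T(u_j)$ and using \eqref{key} again, we get
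\[
\limsup_{j \to \infty}\, \norm{v_j}^N \le N\, (b + \eps\, |\Omega|) < \alpha_N^{N-1}.
\]
So there is an $s > 1$ such that $s^2 \norm{v_j}^{N'} \le \alpha_N$ for all large $j$. Since $|u_j| \le N + |v_j|$ and $(N + \tau)^{N'}/\tau^{N'} \to 1$ as $\tau \to \infty$, we have $|g(u_j)| \le C e^{\, s |v_j|^{N'}}$. By \eqref{TM}, $g(u_j)$ is then bounded in $L^s(\Omega)$.

Along a subsequence, $u_j \to u$ weakly in $W$ and strongly in $L^{s/(s-1)}(\Omega)$. Since $J$ is convex,
\[
J(u_j) - J(u) \le J'(u_j)\, (u_j - u) = \Phi'(u_j)\, (u_j - u) + \int_\Omega g(u_j)\, (u_j - u)\, dx \to 0.
\]
As $\liminf \norm[q]{\nabla u_j} \ge \norm[q]{\nabla u}$, this forces $\limsup \norm{u_j} \le \norm{u}$. Hence $u_j \to u$ by the uniform convexity of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abs}]
Let $\Gamma$ be the set of odd continuous maps $\gamma : D \to W$ that are the identity on $\partial D$, and put
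\[
c = \inf_{\gamma \in \Gamma}\, \max_{u \in D}\, \Phi(\gamma(u)) \le \max \Phi(D).
\]
Given $\gamma \in \Gamma$, let $U = \set{u \in D : \norm{\gamma(u)} < r}$. Since $\gamma(0) = 0$ and $\norm{\gamma} = R > r$ on $\partial D$, $U$ is a bounded symmetric open neighborhood of $0$ in $E$, and $\norm{\gamma} = r$ on $\partial U$. By the Borsuk-Ulam theorem, an odd continuous map from the boundary of such a neighborhood in $\R^{k+1}$ into $\R^k$ has a zero. So $P \circ \gamma$ vanishes somewhere on $\partial U$, and hence $\gamma(D)$ meets $B$. Thus $c \ge \inf \Phi(B) > 0$.

Suppose that there is no \PS{c} sequence. By the equivariant deformation lemma (see Willem \cite[Lemmas 2.3 and 3.1]{Wi}), for each sufficiently small $\eps > 0$ there is then an odd continuous map $\eta : W \to W$ such that $\eta(u) = u$ if $|\Phi(u) - c| > 2 \eps$, and $\Phi(\eta(u)) \le c - \eps$ if $\Phi(u) \le c + \eps$. Take such an $\eps < c/2$ and a $\gamma \in \Gamma$ with $\Phi \circ \gamma \le c + \eps$. Then $\eta \circ \gamma \in \Gamma$ and $\Phi \circ \eta \circ \gamma \le c - \eps$, contrary to the definition of $c$.
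\end{proof}

\begin{remark}
Truncations have long been used as test functions in compactness arguments, for instance by Boccardo and Murat \cite{BM} and, at critical Sobolev growth, by Degiovanni and Magrone \cite{DM}. Splitting a function into a bounded part and a part of small norm before applying \eqref{TM} is a device of \v{C}ern\'y et al.\ \cite{CCH}. A bounded test function can control $F$ in \eqref{key} because $F \le C\, |f|$, a property of exponential nonlinearities that is also exploited in \cite{FMR}.
\end{remark}

\section{Proof of Theorem \ref{thm:pos}}

We begin with two estimates that hold for every $\mu \in \R$ and will be used again in the next section. For $\nu \in \R$, let
\[
Z_\nu = \set{u \in W : \norm[q]{\nabla u}^q \ge \nu \norm[q]{u}^q}.
\]

\begin{lemma} \label{lem:low}
Let $\nu > \mu$ and $\lambda > 0$. If $r > 0$ is sufficiently small, then $\Phi(u) \ge \norm{u}^N\!/(2N)$ for all $u \in Z_\nu$ with $\norm{u} \le r$.
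\end{lemma}

\begin{proof}
Since $F(t) \le |t|^N e^{\, |t|^{N'}}$ and $q < N$, we have $\lambda F(t) \le (\nu - \mu)\, |t|^q/q$ near $t = 0$, and so
\[
G(t) \le \frac{\nu}{q}\, |t|^q + C\, |t|^{N+1}\, e^{\, |t|^{N'}} \quad \forall t \in \R.
\]
For $u \in Z_\nu$ with $2 \norm{u}^{N'} \le \alpha_N$, the Cauchy-Schwarz inequality, the embedding $W \hookrightarrow L^{2N+2}(\Omega)$, and \eqref{TM} now give
\[
\Phi(u) \ge \frac{1}{N} \norm{u}^N - C \norm[2N+2]{u}^{N+1} \left(\int_\Omega e^{\, 2 |u|^{N'}} dx\right)^{1/2} \ge \frac{1}{N} \norm{u}^N - C \norm{u}^{N+1}. \qedhere
\]
\end{proof}

\begin{lemma} \label{lem:up}
Let $b > 0$ and let $E \ne \set{0}$ be a finite dimensional subspace of $W$. There are $R, \lambda_1 > 0$ such that, for all $\lambda \ge \lambda_1$, the ball $D = \set{u \in E : \norm{u} \le R}$ satisfies
\[
\max \Phi(D) \le b, \qquad \max \Phi(\partial D) \le 0.
\]
\end{lemma}

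\begin{proof}
The functional $J(u) - (\mu/q) \norm[q]{u}^q$ is continuous, vanishes at $0$, and does not involve $\lambda$. Choose $R$ so small that it is at most $b$ on $D$. Then $\Phi(u) \le b - \lambda \int_\Omega F(u)\, dx \le b$ on $D$. The integral has a minimum $m > 0$ on the compact set $\partial D$, and we take $\lambda_1 = b/m$.
\end{proof}

From now on we fix $b \in (0,\alpha_N^{N-1}/N)$ and let $\lambda_0$ be as in Proposition \ref{prop:PS}.

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Apply Lemma \ref{lem:up} to the line spanned by a function $u_0 \ge 0$ in $W \setminus \set{0}$, rescale $u_0$ so that $\norm{u_0} = R$, and let $\lambda \ge \lambda^\ast(\mu) := \max \set{\lambda_0,\lambda_1}$. As in \cite{YP}, we use the $C^1$-functional $\Phi^+(u) = J(u) - \int_\Omega G(u^+)\, dx$, where $u^\pm = \max \set{\pm u,0}$. It satisfies
\begin{equation} \label{split}
\Phi^+(u) = \Phi(u^+) + J(u^-), \qquad (\Phi^+)'(u) = \Phi'(u^+) - J'(u^-).
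\end{equation}
We have $Z_{\mu_1} = W$ by \eqref{mu1}, so Lemma \ref{lem:low} and \eqref{split} give $\Phi^+(u) \ge \norm{u}^N\!/(2N)$ near $0$. Also $\Phi^+(0) = 0$, $\Phi^+(u_0) \le 0$, and $\Phi^+ \le b$ on the segment from $0$ to $u_0$. The mountain pass theorem (see \cite{AR} or \cite[Chapter 2]{Wi}) therefore provides a \PS{c} sequence $(u_j)$ of $\Phi^+$ with $0 < c \le b$. Since
\[
\norm{u_j^-}^N \le J'(u_j^-)\, u_j^- = - (\Phi^+)'(u_j)\, u_j^- = o(1) \norm{u_j^-},
\]
we have $u_j^- \to 0$. So $(u_j^+)$ is a \PS{c} sequence of $\Phi$ by \eqref{split}. By Proposition \ref{prop:PS}, a subsequence of it converges to a critical point $u \ge 0$ of $\Phi$ with $\Phi(u) = c > 0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the Poincar\'e inequality and scaling, there is a constant $\kappa = \kappa(N,q) > 0$ such that, for every cube $Q$ of side $h$ and every $u \in W^{1,q}(Q)$ with mean zero,
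\begin{equation} \label{poincare}
\int_Q |u|^q\, dx \le \kappa\, h^q \int_Q |\nabla u|^q\, dx.
\end{equation}
Choose $h$ so small that $\nu := 1/(\kappa\, h^q) > \mu$, and cover $\Omega$ by nonoverlapping cubes $Q_1,\dots,Q_k$ of side $h$. Extend the functions in $W$ by zero outside $\Omega$ and define
\[
P : W \to \R^k, \quad Pu = \left(\int_{Q_1} u\, dx, \dots, \int_{Q_k} u\, dx\right).
\]
Summing \eqref{poincare} over the cubes shows that $\ker P \subset Z_\nu$.

Let $E$ be any subspace of $W$ of dimension $k + 1$, and take $R$ and $\lambda_1$ from Lemma \ref{lem:up}. None of these choices depends on $\lambda$. Now let $\lambda \ge \lambda^\ast(\mu) := \max \set{\lambda_0,\lambda_1}$, and pick $r \in (0,R)$ as in Lemma \ref{lem:low}. In the notation of Theorem \ref{thm:abs},
\[
\max \Phi(\partial D) \le 0 < \frac{r^N}{2N} \le \inf \Phi(B), \qquad \max \Phi(D) \le b.
\]
So $\Phi$ has a \PS{c} sequence with $0 < c \le b$. By Proposition \ref{prop:PS}, a subsequence converges to a critical point $u$ of $\Phi$ with $\Phi(u) = c > 0$.
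\end{proof}

\end{document}
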